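# Two capillary geodesics without curve shortening flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko proved that a Riemannian disk with strictly convex boundary and no short critical geodesic lasso contains two embedded geodesics that meet the boundary at a prescribed angle $\theta\in(0,\pi/2)$. In particular, this holds if $K\ge0$ and $\int_{\partial D}\kappa\ge\pi$. We prove the curvature version in one page by an area argument. We then give an independent elementary proof of the general theorem, without curve shortening flow or varifolds.

## 1. Introduction

Let $D$ be a smooth Riemannian closed disk with distance $d$ and Gauss curvature $K$, whose boundary has geodesic curvature $\kappa>0$. Let $c:\mathbb R/L\mathbb Z\to\partial D$ be an arclength parametrization. Fix $\theta\in(0,\pi/2)$.

Since $\kappa>0$, a nonconstant geodesic in $D$ can meet $\partial D$ only at its endpoints, and does so transversally. A *chord* is a nonconstant geodesic from a point $c(p)$ to a point $c(q)$. Let $\alpha\in(0,\pi)$ be the angle between its initial velocity and $c'(p)$, and let $\beta\in(0,\pi)$ be the angle between its final velocity and $c'(q)$. The first variation of its length is
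$$d\ell=\cos\beta\,dq-\cos\alpha\,dp.\tag{1}$$

A chord is *capillary* if $\alpha=\beta=\theta$ for one of its two orientations. For the other orientation we then have $\alpha=\beta=\pi-\theta$. A *lasso* is a chord whose only self-intersection is $c(p)=c(q)$. A lasso is *critical* if $\alpha=\beta$.

The main result of Ko [8] has two versions, his Theorems 1.1 and 1.5. Here is the first.

**Theorem A.** *If $K\ge0$ and $\int_{\partial D}\kappa\ge\pi$, then $D$ contains at least two embedded capillary chords.*

To state the second, consider an embedded arc $\gamma$ from $c(p)$ to $c(p+a)$, where $0<a<L$. The region between $\gamma$ and $c([p,p+a])$ has capillary energy
$$E=\operatorname{length}(\gamma)+a\cos\theta .$$
Ko's width $w_2$ is the infimum of $\sup E$ over continuous families of such regions, parametrized by $(s,t)\in S^1\times[0,1]$, with the following properties. The family runs from the empty region to the whole disk: as $t\to0$ and $t\to1$ the arcs shrink to points, with $a\to0$ and $a\to L$ respectively. For $0<t<1$, the initial point of the arc has degree one as a function of $s$. Ko uses the smooth topology on arcs; we need only the uniform topology.

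**Theorem B.** *If no critical lasso has length at most $w_2$, then $D$ contains at least two embedded capillary chords.*

Ko's hypothesis $(\star)$ in [8, §3.2] excludes critical lassos of length at most $2w_2$. So Theorem B contains his Theorem 1.5.

### Previous work

To my knowledge, [8] contains the only earlier proof of either theorem. It uses the long-time existence and convergence of curve shortening flow with fixed endpoints, due to Huisken [7] and Edelen [4]. It then applies a varifold tightening following Colding and De Lellis [3], compares varifold distance with Hausdorff distance, and ends with a Lusternik–Schnirelmann argument. Theorem A is deduced from the general theorem. For $\theta=\pi/2$, two embedded orthogonal chords were obtained by Hass and Scott [6] and by Ko [9].

### What is new

The contribution of this paper is the two proofs.

* Theorem A needs no min-max theory. We shoot geodesics at angle $\theta$ and compare two areas (§2).
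* For Theorem B (§§3–5), we replace curve shortening flow by a fixed finite number of shortcuts in convex balls. Such shortcuts are discontinuous at tangencies, which is a known difficulty [2, 6]. We handle it by taking a sweepout to be a compact *set* of simple arcs that can be approximated by continuous families of arbitrary paths. The approximating paths need be neither simple nor short, so an explicit formula produces them.

The proofs use only textbook Riemannian geometry and topology. They use no result of [8] and no theorem about a curve shortening process. The separate results of [8] on Morse indices and on the sharpness of the constant $\pi$ are not treated here.

Several ideas are borrowed. Section 2 combines Frankel's second variation argument, Ko's use of Gauss–Bonnet, and the area principle of Poincaré and Birkhoff familiar from billiards. Shortcuts go back to Birkhoff [1], and performing them one convex ball at a time is the idea of Hass and Scott [6]. Our sweepouts combine Ko's degree condition with approximate cycles in the sense of Vietoris and Čech. Locating a critical point in a prescribed closed set is in the spirit of Ghoussoub and Preiss [5].

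## 2. Proof of Theorem A

**Every geodesic reaches the boundary.** Suppose that a geodesic stays in $D$ for all positive time. A limit of its time translates is a complete geodesic in $D$. So the union of all complete geodesics in $D$ is nonempty. It is also compact and disjoint from $\partial D$.

Let $\eta$ be a shortest path from $\partial D$ to this union. It is a geodesic, orthogonal to $\partial D$ at its start and to a complete geodesic at its end. Vary $\eta$ along its unit normal field, sliding its ends along these two curves. The second variation of length is $-\int_\eta K-\kappa(\eta(0))<0$, which contradicts minimality.

**Every geodesic is injective.** Otherwise it contains a simple loop, which bounds a disk with one corner of interior angle $\varphi>0$. By Gauss–Bonnet, this disk has total curvature $\pi+\varphi>\pi$. But $K\ge0$ and $\int_DK=2\pi-\int_{\partial D}\kappa\le\pi$.

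**Two chords have the required angles.** By the first step and transversality, the map $(p,\alpha)\mapsto(q,\beta)$ is defined and smooth on all of $(\mathbb R/L\mathbb Z)\times(0,\pi)$. It is a diffeomorphism, since running geodesics backwards gives its inverse.

Set $\alpha=\theta$, and regard $q,\beta,\ell$ as functions of $p\in\mathbb R$. By the second step we may take $p<q(p)<p+L$, so that $q(p+L)=q(p)+L$. Put $h=\cos\beta-\cos\theta$. By (1),
$$\int_0^L h\,q'\,dp=\int_0^L\bigl(\ell'+(1-q')\cos\theta\bigr)\,dp=0 .$$

The curve $p\mapsto(q(p),h(p))$ is a smooth embedded circle that winds once around the cylinder $(\mathbb R/L\mathbb Z)\times\mathbb R$ and lies above height $-2$. Let $U$ be the closed region between this curve and the circle at height $-2$. By Stokes' theorem,
$$\operatorname{area}(U)=\int_0^L(h+2)\,q'\,dp=2L .$$
This is also the area of the band $B=(\mathbb R/L\mathbb Z)\times[-2,0]$.

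If $h$ does not take both signs, then one of $U$ and $B$ contains the other. Equality of areas then forces $U=B$, so $h\equiv0$. In all cases, therefore, $h$ has at least two zeros in $\mathbb R/L\mathbb Z$. Each zero gives an embedded chord with $\alpha=\beta=\theta$. These chords have different initial points. Neither is the reverse of the other, because $\theta\ne\pi-\theta$. $\square$

## 3. Shortcuts

The rest of the paper proves Theorem B and does not use §2.

By the usual facts on convex neighborhoods and the strict convexity of $\partial D$, we can fix $r>0$ with the following properties.

* Points at distance at most $4r$ are joined by a unique shortest path, called a *segment*. It is a geodesic and depends continuously on its endpoints.
* Every closed ball $C$ in $D$ of radius at most $2r$ is a topological disk. A segment joining distinct points of $C$ lies in $C\setminus\partial C$, except possibly for its endpoints. Here $\partial C$ is the whole boundary circle of $C$, including $C\cap\partial D$.

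A *crosscut* of $C$ is a segment joining two distinct points of $\partial C$. By uniqueness, a segment in $C$ that is not contained in a crosscut $\lambda$ meets $\lambda$ at most once. If this happens at an interior point of the segment, then it crosses $\lambda$. Hence both components of $C\setminus\lambda$ are convex.

A *pin set* is a closed set $P\subset[0,1]$ containing $0$ and $1$. Its *gaps* are the components of $[0,1]\setminus P$. Pin sets form a compact space in the Hausdorff metric.

For a path $\gamma:[0,1]\to D$, the *shortcut* $\gamma_P$ agrees with $\gamma$ on $P$. On each gap $(s,t)$ it is the constant-speed segment from $\gamma(s)$ to $\gamma(t)$. Shortcuts preserve endpoints and increase neither length nor Lipschitz constant. We write $\gamma_{PQ}=(\gamma_P)_Q$, and so on. Clearly
$$\gamma_{QP}=\gamma_P\quad\text{if }P\subset Q.\tag{2}$$

Fix a closed ball $C$ with center $y$ and radius $r$, and put $u(s)=d(y,\gamma(s))$. For $0\le\varepsilon<r$, call a triple of pin sets $(P,Q,R)$ *$\varepsilon$-admissible for $\gamma$* if
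$$\{u>r+\varepsilon\}\subset P\cap Q\cap R,\qquad P\subset\{0,1\}\cup\{u\ge r-\varepsilon\}.\tag{3}$$
All three shortcuts in $\gamma_{PQR}$ then take place in the convex ball of radius $2r$ about $y$, so they are defined.

*Admissible* means $0$-admissible. In that case the first shortcut straightens everything in the open ball, and the other two are arbitrary shortcuts within $C$.

**Lemma 1.** *Let $\gamma_n\to\gamma$ uniformly and $\varepsilon_n\to0$. Let $(P_n,Q_n,R_n)$ be $\varepsilon_n$-admissible for $\gamma_n$. Then a subsequence of $(\gamma_n)_{P_nQ_nR_n}$ converges uniformly to $\gamma_{PQR}$, for some triple $(P,Q,R)$ that is admissible for $\gamma$.*

*Proof.* Pass to a subsequence along which the pin sets converge. The conditions (3) pass to the limit, with $\varepsilon=0$. It remains to show that $\gamma_P$ is jointly continuous in $\gamma$ and $P$.

Let $s_n\to s$. Let $s_n^-\le s_n\le s_n^+$ be the nearest points of $P_n$ on either side of $s_n$. We may assume that $s_n^\pm\to s^\pm\in P$. Then either $s^-=s=s^+$, or $(s^-,s^+)$ is a gap of $P$. In both cases the continuity of segments gives $(\gamma_n)_{P_n}(s_n)\to\gamma_P(s)$. This proves uniform convergence. $\square$

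**Lemma 2.** *Let $\gamma$ be injective, with endpoints on $\partial D$, and let $(P,Q,R)$ be admissible for $\gamma$. Then $\sigma=\gamma_{PQR}$ is injective.*

*Proof.* Off $\gamma^{-1}(C)$ we have $\sigma=\gamma$. Let $I$ be a component of $\gamma^{-1}(C)$. By (3), its endpoints belong to $P\cap Q\cap R$, and $\gamma(P\cap I)\subset\partial C$. So the shortcuts act on each component separately, and $\sigma(I)\subset C$. We will use the fact that two disjoint arcs in a closed disk cannot have endpoints that alternate on its boundary.

*Different components stay disjoint.* Let $J$ be another component. The sets $\gamma(I)$ and $\gamma(J)$ are disjoint, so no two points of $\gamma(P\cap I)$ separate two points of $\gamma(P\cap J)$ on $\partial C$. Hence some crosscut separates these two compact sets. Its sides are convex, so it also separates $\sigma(I)$ from $\sigma(J)$.

*Each component stays injective.* Let $I=[s_0,s_1]$ with $s_0<s_1$. The circle $\partial C$ consists of two arcs $A_+$ and $A_-$, each running from $\gamma(s_0)$ to $\gamma(s_1)$. On each arc, the points of $\gamma(P\cap I)$ occur in the order of their parameters. Indeed, if $s<t$ and $\gamma(t)$ came before $\gamma(s)$, then the disjoint arcs $\gamma([s_0,s])$ and $\gamma([t,s_1])$ would have alternating endpoints.

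Interpolating between these points, we obtain increasing homeomorphisms $b_\pm:I\to A_\pm$ such that
$$\gamma(s)\in\{b_-(s),b_+(s)\}\quad\text{for all }s\in P\cap I.$$
Let $\lambda_s:[0,1]\to C$ be the segment from $b_-(s)$ to $b_+(s)$. These segments are pairwise disjoint, since the sides of a crosscut are convex. They fill $C$, since the map $(s,t)\mapsto\lambda_s(t)$ sends the boundary of $I\times[0,1]$ once around $\partial C$. So there is a function $f:C\to I$ that equals $s$ on $\lambda_s$, and it is continuous by compactness.

If $f$ has different values at the two ends of a segment, then that segment meets each $\lambda_s$ at most once. So $f$ is strictly monotone along it. Since $f(\gamma(s))=s$ on $P\cap I$, it follows that $f\circ\gamma_P$ is strictly increasing on $I$. For the same reason, so are $f\circ\gamma_{PQ}$ and $f\circ\sigma$. $\square$

## 4. Sweepouts

Let $\mathcal P$ be the space of pairs $z=(\gamma,a)$, where $a\in[0,L]$ and $\gamma:[0,1]\to D$ is a continuous path from some $c(p)$ to $c(p+a)$. Its metric is the uniform distance between the paths plus $|a-a'|$. We say that $z$ *starts* at $\gamma(0)$, and we put
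$$E(z)=\operatorname{length}(\gamma)+a\cos\theta\in[0,\infty].$$

Let $X_1=[0,1]$ and $X_2=S^1\times[0,1]$, and let $t$ denote the last coordinate. An *$\varepsilon$-family* is a continuous map $X_k\to\mathcal P$ with $a<\varepsilon$ at $t=0$ and $a>L-\varepsilon$ at $t=1$. For $k=2$ we also require the starting point to have degree one on $S^1\times\{0\}$.

**Definition.** A *$k$-sweepout* is a compact set $\Sigma\subset\mathcal P$ such that

1. every path in $\Sigma$ is injective or constant;
2. for every $\varepsilon>0$, some $\varepsilon$-family $X_k\to\mathcal P$ lies in the $\varepsilon$-neighborhood of $\Sigma$.

Let $m_k$ be the infimum of $\sup_\Sigma E$ over all $k$-sweepouts $\Sigma$. Then
$$L\cos\theta<m_1\le m_2\le w_2<\infty.\tag{4}$$

For the first inequality, choose $\delta\in(0,L)$ so small that $d(c(p),c(p+\delta))\ge\delta(1+\cos\theta)/2$ for all $p$. By the intermediate value theorem and compactness, every $1$-sweepout has an element with $a=L-\delta$. Its energy is at least $L\cos\theta+\delta(1-\cos\theta)/2$.

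The second inequality holds because every $2$-sweepout is a $1$-sweepout. For the third, the arcs of any family in the definition of $w_2$, together with all constant paths on $\partial D$, form a $2$-sweepout. The constant paths have $E\le L\cos\theta$. Finally, $w_2<\infty$ because a diffeomorphism carries the straight chords of the Euclidean disk to such a family.

For a closed ball $C$ of radius $r$, define
$$\Sigma^C=\{(\gamma_{PQR},a):\ (\gamma,a)\in\Sigma,\ (P,Q,R)\text{ admissible for }\gamma\}.$$
The next proof explains why we allow three shortcuts: there is one for each dimension of simplex in a triangulated annulus.

**Lemma 3.** *If $\Sigma$ is a $k$-sweepout, then so is $\Sigma^C$.*

*Proof.* Lemma 1 gives compactness, and Lemma 2 gives condition 1. For condition 2, take $0<\varepsilon<r$ and an $\varepsilon$-family $x\mapsto(\gamma_x,a_x)$ within $\varepsilon$ of $\Sigma$. Triangulate $X_k$ so finely that $\gamma_x$ varies by less than $\varepsilon$ on each simplex. For each simplex $\Delta$ put
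$$P_\Delta=\{0,1\}\cup\{s:\ d(y,\gamma_v(s))\ge r\text{ for some vertex }v\text{ of }\Delta\}.$$
Thus $\Delta\subset\Delta'$ implies $P_\Delta\subset P_{\Delta'}$.

In the barycentric subdivision, let $\mu_\Delta(x)$ be the coordinate of $x$ at the barycenter of $\Delta$. Define continuous weights $\omega_\Delta=\mu_\Delta/\max_{\Delta'}\mu_{\Delta'}$. For each $x$, the simplices of positive weight are nested, the largest of them contains $x$, and at least one has weight $1$.

For $i=0,1,2$ put
$$Q_i(x)=\begin{cases}P_\Delta\cup[\omega_\Delta(x),1]&\text{if }\Delta\text{ is an }i\text{-simplex with }\omega_\Delta(x)>0,\\ [0,1]&\text{if there is no such simplex.}\end{cases}$$
This pin set depends continuously on $x$, since the first expression tends to $[0,1]$ as the weight tends to $0$. It contains every $s$ with $d(y,\gamma_x(s))>r+\varepsilon$. Hence
$$\Psi_\varepsilon(x)=\bigl((\gamma_x)_{Q_2(x)Q_1(x)Q_0(x)},\,a_x\bigr)$$
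is defined, and it is continuous by the proof of Lemma 1. The endpoints and $a_x$ are unchanged, so $\Psi_\varepsilon$ is an $\varepsilon$-family.

Given $x$, choose a simplex $\Delta$ of weight $1$, and let $i$ be its dimension. Then $Q_i(x)=P_\Delta\subset Q_j(x)$ for all $j>i$. By (2), the shortcuts with $j>i$ can be omitted. So the path of $\Psi_\varepsilon(x)$ is $(\gamma_x)_{PQR}$, where $P=P_\Delta$ and each of $Q,R$ is either some $Q_j(x)$ or $[0,1]$. This triple is $\varepsilon$-admissible for $\gamma_x$.

Now let $\varepsilon_n\to0$, and let $x_n\in X_k$ be arbitrary. By compactness of $\Sigma$ and Lemma 1, a subsequence of $\Psi_{\varepsilon_n}(x_n)$ converges to an element of $\Sigma^C$. Therefore $\sup_x\operatorname{dist}(\Psi_\varepsilon(x),\Sigma^C)\to0$ as $\varepsilon\to0$. This gives condition 2. $\square$

Fix closed balls $C_1,\dots,C_N$ of radius $r$ such that the corresponding open balls cover $D$. Let $\Sigma^*$ be the sweepout obtained from $\Sigma$ by applying Lemma 3 once in each ball, in order. Then $\sup_{\Sigma^*}E\le\sup_\Sigma E$.

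Fix $k\in\{1,2\}$ and write $m=m_k$. Let $G$ be the set of $(\gamma,a)\in\mathcal P$ with $E=m$ such that $\gamma$ is an embedded chord or a lasso, parametrized at constant speed. We need one observation.

> **(O)** A chord $\gamma$ that is a uniform limit of paths injective on $(0,1)$ is embedded or is a lasso.

Otherwise $\gamma(s)=\gamma(t)$ for some $0<s<t<1$, since $\gamma((0,1))$ misses $\partial D$. A transversal crossing would persist in nearby paths. Equal velocities would give $\gamma(t-s)=\gamma(0)\in\partial D$. Opposite velocities would give $\gamma'((s+t)/2)=0$. All three cases are impossible.

By (4), lengths in $G$ are bounded above and bounded away from zero. So (O) shows that $G$ is compact.

**Lemma 4.** *Let $\Sigma_n$ be $k$-sweepouts with $\sup_{\Sigma_n}E\to m$. Let $z_n=(\sigma_n,a_n)\in\Sigma_n^*$ satisfy $E(z_n)\to m$. After reparametrizing and passing to a subsequence, $z_n$ converges to some $(\gamma,a)\in G$, and $\sigma_n'\to\gamma'$ in $L^2$ in global coordinates on $D$.*

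*Proof.* We may assume that $a_n\to a$. Put $\ell=m-a\cos\theta$, which is positive by (4). The path $\sigma_n$ arises by $3N$ shortcuts from some $(\gamma_n,a_n)\in\Sigma_n$. Shortcuts do not increase length, so the lengths of all $3N+1$ paths in this chain tend to $\ell$.

Reparametrize $\gamma_n$ at constant speed $\ell_n$, and transport the pin sets accordingly. This changes the later paths only by reparametrization, and it preserves admissibility. Every path in the chain is now $\ell_n$-Lipschitz and has length $\ell_n-o(1)$. Consequently, uniformly in $s<t$,
$$\text{every path in the chain has length }\ell(t-s)+o(1)\text{ on }[s,t].\tag{5}$$
Pass to a subsequence along which all these paths and all the pin sets converge.

Consider one shortcut $\rho_n\mapsto(\rho_n)_{P_n}$ in the chain, with $\rho_n\to\rho$ and $P_n\to P$. Each gap $(s,t)$ of $P$ is a limit of gaps of $P_n$, and on those gaps $(\rho_n)_{P_n}$ is a segment. So (5) gives $d(\rho(s),\rho(t))=\ell(t-s)$. Since $\rho$ is $\ell$-Lipschitz, $\rho|_{[s,t]}$ is already a segment of speed $\ell$. Thus $\rho_P=\rho$.

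It follows that all paths in the chain have the same limit $\gamma$. Moreover, $\gamma$ is a geodesic of speed $\ell$ on every gap of every limiting pin set.

Let $s\in(0,1)$. Then $\gamma(s)$ lies in one of the $N$ open balls. By (3), $s$ lies in a gap of the first limiting pin set used for that ball. Hence $\gamma$ is a geodesic of length $\ell$, and $(\gamma,a)\in G$ by (O).

Finally, $\sigma_n'\to\gamma'$ weakly in $L^2$, the metric coefficients along $\sigma_n$ converge uniformly, and $\limsup\int|\sigma_n'|^2\le\ell^2=\int|\gamma'|^2$. So the convergence is strong. $\square$

## 5. Moving the endpoints

Let $V$ be a smooth vector field on $D$ that is tangent to the boundary, say $V(c(p))=\xi(p)c'(p)$. Its flow acts on $\mathcal P$: it moves the path, and it moves $p$ and $q=p+a$ by the flow of $\xi$ on $\mathbb R$. If $E(z)<\infty$, the derivative of $E$ along this flow is
$$\delta_zE(V)=\int_\gamma\langle\nabla_TV,T\rangle\,ds+\bigl(\xi(q)-\xi(p)\bigr)\cos\theta,\tag{6}$$
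where $T$ is the unit tangent. For $z\in G$ this becomes
$$\delta_zE(V)=(\cos\beta+\cos\theta)\,\xi(q)-(\cos\alpha+\cos\theta)\,\xi(p).\tag{7}$$

Fix such fields $V_1,V_2,V_3$, with $\xi$ equal to $1$, $\cos(2\pi p/L)$ and $\sin(2\pi p/L)$ respectively. Call $z\in G$ *critical* if $\delta_zE(V_i)=0$ for $i=1,2,3$. Linear combinations of these three functions take arbitrary values at any two distinct points of the circle. So by (7), a critical element is either an embedded chord with $\alpha=\beta=\pi-\theta$ or a critical lasso.

**Lemma 5.** *Let $Z\subset\partial D$ be closed. Suppose that every $k$-sweepout $\Sigma$ satisfies*
$$\sup\{E(z):\ z\in\Sigma\text{ starts in }Z\}\ge m .$$
*Then some critical element of $G$ starts in $Z$.*

*Proof.* On the compact set $G$, the continuous function $z\mapsto\delta_zE(V_i)$ depends only on the triple $(\gamma(0),\gamma(1),\gamma([0,1]))$, by (6). Apply Tietze's extension theorem in the space of such triples, using the Hausdorff metric for the last entry. We obtain bounded continuous functions $g_i$ on $\mathcal P$, invariant under reparametrization, with $g_i(z)=\delta_zE(V_i)$ on $G$.

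Put $V_z=-\sum_ig_i(z)V_i$. For $0\le\tau\le1$, let $F_\tau(z)$ be the image of $z$ under the time-$\tau$ flow of the field $V_z$. This is continuous in $(\tau,z)$. It preserves injective paths and constant paths, and it changes $a$ and $L-a$ by bounded factors. Hence $F_\tau$ takes $k$-sweepouts to $k$-sweepouts.

The fields $V_z$ lie in a bounded subset of a finite-dimensional space. So Taylor's formula gives, uniformly on $\{E\le m+1\}$,
$$E(F_\tau z)=E(z)+\tau\,\delta_zE(V_z)+O(\tau^2),\qquad\delta_zE(V_z)=O(1).\tag{8}$$

Choose $k$-sweepouts $\Sigma_n$ with $\sup_{\Sigma_n}E\le m+n^{-2}$. Apply the hypothesis to $F_{1/n}(\Sigma_n^*)$. We find $z_n\in\Sigma_n^*$ such that $F_{1/n}z_n$ starts in $Z$ and has energy at least $m-n^{-2}$. Since $E(z_n)\le m+n^{-2}$, formula (8) yields
$$E(z_n)\to m,\qquad\liminf_{n\to\infty}\delta_{z_n}E(V_{z_n})\ge0 .$$

By Lemma 4, after reparametrizing and passing to a subsequence, $z_n\to z\in G$ with $L^2$ convergence of velocities. The limit $z$ starts in $Z$. Written in the parameter, the integrand in (6) is $\langle\nabla_vV,v\rangle/|v|$, which is a Lipschitz function of the velocity $v$. So we may pass to the limit and get
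$$0\le\delta_zE(V_z)=-\sum_i\bigl(\delta_zE(V_i)\bigr)^2 .$$
Thus $z$ is critical. $\square$

### Proof of Theorem B

A critical element of energy $m_1$ or $m_2$ has length at most $w_2$, by (4). By hypothesis it is not a lasso, so it is an embedded capillary chord with $\alpha=\beta=\pi-\theta$. Only one orientation of such a chord has these angles, and the oriented chord determines $a$. Hence different critical elements give geometrically different chords.

Lemma 5 with $Z=\partial D$ gives a critical element of energy $m_k$ for each $k=1,2$. If $m_1<m_2$, we are done.

Suppose that $m_1=m_2$. Fix $b\in\partial D$, and let $\Sigma$ be any $2$-sweepout. We claim that the compact set
$$\Sigma_b=\{z\in\Sigma:\ z\text{ starts at }b\}$$
is a $1$-sweepout.

Take an $\varepsilon$-family $X_2\to\mathcal P$ within $\varepsilon$ of $\Sigma$, with $\varepsilon$ small. Approximate its starting-point map within $\varepsilon$ by a smooth map $e:X_2\to\partial D$. Choose $b'$ within $\varepsilon$ of $b$ that is a regular value of both $e$ and $e|_{\partial X_2}$. By the degree condition, the compact one-manifold $e^{-1}(b')$ has an odd number of endpoints on $S^1\times\{0\}$. So one of its arcs joins the two boundary circles of $X_2$.

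Restricting to this arc gives an $\varepsilon$-family $X_1\to\mathcal P$ whose elements lie within $\varepsilon$ of $\Sigma$ and start within $2\varepsilon$ of $b$. By compactness of $\Sigma$, the distance from such elements to $\Sigma_b$ tends uniformly to zero as $\varepsilon\to0$. This proves the claim.

Therefore $\sup_{\Sigma_b}E\ge m_1=m_2$ for every $2$-sweepout $\Sigma$. Lemma 5, with $k=2$ and $Z=\{b\}$, gives a critical element starting at $b$. Since $b$ was arbitrary, in this case there are infinitely many embedded capillary chords. $\square$

## References

1. G. D. Birkhoff, *Dynamical systems with two degrees of freedom*, Trans. Amer. Math. Soc. 18 (1917), 199–300.
2. J. Chartier and A. de Mesmay, *Finding weakly simple closed quasigeodesics on polyhedral spheres*, arXiv:2203.05853.
3. T. H. Colding and C. De Lellis, *The min-max construction of minimal surfaces*, Surveys in Differential Geometry VIII (2003), 75–107.
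4. N. Edelen, *Noncollapsing of curve-shortening flow in surfaces*, Int. Math. Res. Not. (2015).
5. N. Ghoussoub and D. Preiss, *A general mountain pass principle for locating and classifying critical points*, Ann. Inst. H. Poincaré Anal. Non Linéaire 6 (1989), 321–330.
6. J. Hass and P. Scott, *Shortening curves on surfaces*, Topology 33 (1994), 25–43.
7. G. Huisken, *A distance comparison principle for evolving curves*, Asian J. Math. 2 (1998), 127–133.
8. D. Ko, *Min-max construction of two capillary embedded geodesics on Riemannian 2-disks*, arXiv:2308.14180.
9. D. Ko, *Existence and Morse index of two free boundary embedded geodesics on Riemannian 2-disks with convex boundary*, arXiv:2309.09896.
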